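\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\pr}[1]{\ket{#1}\bra{#1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PT}{\mathsf T_B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\tfr}{t_{\mathrm{fr}}}
\newcommand{\qfr}{q_{\mathrm{fr}}}
\newcommand{\Ed}{E_{\mathrm d}}
\newcommand{\Eo}{E_{\mathrm o}}
\title{Finite-time negativity freezing for arbitrary states\\ of $d_A\otimes d_B$ quantum systems}
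\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the negativity of an arbitrary finite-dimensional bipartite state to become exactly constant in finite time. It applies to every Markov semigroup whose partially transposed dynamics is positive and has a positive definite fixed point, and in particular to shared local dephasing. Let $H$ be the initial partial transpose, and let $\Pi_\pm$ project onto the positive and negative subspaces of its non-decaying component. Negativity freezes if and only if $H=\Pi_+H\Pi_++\Pi_-H\Pi_-$. The plateau then starts at the last rank drop of the partial transpose. In all other cases the decay is strict, and we find its leading term even when the limit is singular. For the two-parameter $4\otimes4$ family of Zhang, Ali and Ma, previously classified at amplitude $w=1$, we obtain the full diagram for $w\geq0$. It contains an isolated freezing curve, $m=w/(w^2+w+2)$ with $w>1$, inside the region of asymptotic decay. We also prove that positive plateaus have measure zero under dissipative noise, and that $2\otimes3$ is the smallest system in which such a plateau can follow a transient.
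\end{abstract}

\section{Introduction}
We decide, from the initial state and the long-time projection of the noise, whether negativity attains its limit at a finite time. The answer is one matrix identity: the initial partial transpose must not connect the positive and negative subspaces of its non-decaying component, and it must annihilate the kernel of that component. No restriction is placed on the state or on the finite local dimensions. All statements concern negativity \cite{vidal}, which measures the violation of the positive-partial-transpose (PPT) condition \cite{peres}.

Noise can remove entanglement in finite time \cite{yu}. In Terra Cunha's geometric account \cite{terra}, this is forced when the limit is interior to the separable set, whereas a limit on the boundary allows both finite-time and asymptotic loss. Exact conditions are known for two qubits under amplitude and phase damping \cite{huang}, and the semigroups that eventually break all entanglement have been characterized \cite{hanson}. Collective noise can instead leave a positive limiting negativity; see \cite{registers} for a recent exact evaluation. It can even keep entanglement constant along a nonstationary trajectory, as found by Karpat and Gedik \cite{karpat} and by Carnio, Buchleitner and Gessner \cite{carnio1,carnio2}. Freezing after an initial decay was reported by Ali for qubit--qutrit and two-qutrit states \cite{ali23,ali33}.

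The closest work is that of Zhang, Ali and Ma \cite{zam4}, who separate exact freezing from very fast convergence. They consider a family $\rho_{m,w}$ on $\mathbb C^4\otimes\mathbb C^4$ under shared Gaussian dephasing with equally spaced levels. For $w=1$ they prove that a positive plateau occurs precisely when $1/4<m<1$, that flat intervals cannot be temporary, and that the excess for $0<m<1/4$ decays as $e^{-32\kappa t}$. They leave $w\neq1$ open. The same authors solve a cyclic two-qutrit family in \cite{zam3}. Both analyses depend on small invariant blocks of the chosen states. General freezing conditions exist for coherence and asymmetry \cite{bromley,asym}, but they concern constancy from the initial time.

Our principal result is Theorem~\ref{main}, which needs no block structure. Its proof uses the peripheral projection and the equality case of trace-norm contraction, both familiar from the theory of preserved information \cite{bnpv,wolf}. It also uses a Schrieffer--Wolff block diagonalization \cite{bdl}. Second-order expansions of negativity appear in \cite{ctg,wk}. We need a version whose remainder is small relative to the displayed term, since an absolute error estimate cannot distinguish a plateau from a tail of high order.

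Section~\ref{setting} specifies the noise, and Section~\ref{dynamics} proves the criterion, the onset formula and the decay law. Section~\ref{family} answers the question left in \cite{zam4}. Section~\ref{generic} treats generic states and the minimal dimension, and Section~\ref{comparison} relates the results to other noise models.

\section{The channels and their limits}\label{setting}
Let $\rho$ be a state on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$, let $d=d_Ad_B$, and let $\mathcal E_t=e^{t\mathcal L}$ be a semigroup of channels. Put
\[
\cT_t(X)=\bigl(\mathcal E_t(X^{\PT})\bigr)^{\PT},\qquad
H=\rho^{\PT},\qquad H(t)=\cT_tH,\qquad
\cN(t)=\frac{\|H(t)\|_1-1}{2}.
\]
The maps $\cT_t$ form a trace-preserving semigroup. They are invertible as linear maps and analytic in $t$. A Hermitian matrix is written $X=X_+-X_-$, with $X_\pm\geq0$ and $X_+X_-=0$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$.

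\subsection{Noise compatible with partial transposition}
We use two assumptions.
\begin{enumerate}
\item[(A1)] Every $\cT_t$ is a positive map.
\item[(A2)] There is a positive definite $\sigma$ with $\cT_t\sigma=\sigma$ for all $t$.
\end{enumerate}
Assumption (A1) is in force throughout. It holds for PPT operations \cite{rains}, and in particular for independent or classically correlated local noise: Kraus operators $A_k\otimes B_k$ for $\mathcal E_t$ give Kraus operators $A_k\otimes\overline{B_k}$ for $\cT_t$. Assumption (A2) holds with $\sigma=I$ for unital noise, including dephasing and collective random rotations. It also holds for independent baths with full-rank stationary states.

For $P,N\geq0$ one has $\|P-N\|_1\leq\Tr P+\Tr N$, with equality exactly when their supports are orthogonal. A positive trace-preserving map $\cR$ therefore contracts the trace norm of Hermitian matrices, and
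\begin{equation}\label{equality}
\|\cR X\|_1=\|X\|_1
\iff \Tr[\cR(X_+)\cR(X_-)]=0
\iff (\cR X)_\pm=\cR(X_\pm).
\end{equation}
Thus $\cN(t)$ is nonincreasing, with a limit $\cN_\infty$. We say that negativity \emph{freezes} if $\cN(t)=\cN_\infty$ at some finite time, and denote the first such time by $\tfr$. The plateau is \emph{positive} if $\cN_\infty>0$. Time-invariant negativity is the case $\tfr=0$.

\subsection{The non-decaying component}
Since the semigroup is bounded, the eigenvalues of its generator have nonpositive real parts, and those on the imaginary axis have no nontrivial Jordan blocks. Let $\cP$ be the spectral projection of the generator of $\cT_t$ for these imaginary eigenvalues, including zero. Simultaneous Diophantine approximation gives times $t_n\to\infty$ with $\cT_{t_n}\to\cP$; compare \cite[Chapter~6]{wolf}. Hence $\cP$ is positive and trace preserving, and it fixes every stationary matrix. Define
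\begin{equation}\label{persistent}
Y=\cP H,\qquad Y(t)=\cT_tY,\qquad E(t)=H(t)-Y(t).
\end{equation}
Then $E(t)\to0$. For fixed $t$, let $\cR_t$ be a limit point of $\cT_{t_n-t}$. This is a positive trace-preserving map that fixes every stationary matrix, and $\cR_tY(t)=Y$. Contraction in both directions gives
\begin{equation}\label{limit}
\|Y(t)\|_1=\|Y\|_1,\qquad \cN_\infty=\Tr Y_-.
\end{equation}
For $a\in\{+,-,0\}$, let $\Pi_a(t)$ project onto the positive subspace, the negative subspace and the kernel of $Y(t)$, respectively. We call these its sign projections and write $\Pi_a=\Pi_a(0)$.

\subsection{Shared Gaussian dephasing}
Let $D_A,D_B$ be arbitrary Hermitian matrices and let $\kappa>0$. Shared Gaussian dephasing averages the conjugations by $e^{-i\theta D_A}\otimes e^{-i\theta D_B}$ over $\theta\sim N(0,2\kappa t)$. After partial transposition the rotations are generated by the charge imbalance \cite{cgs}
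\[
Q=D_A\otimes I-I\otimes D_B^{T}=\sum_\mu\mu\,Q_\mu ,
\]
where the $Q_\mu$ are spectral projections. With $q=e^{-\kappa t}$,
\begin{equation}\label{modes}
H(t)=\sum_{\nu\geq0}q^{\nu^2}H^{(\nu)},\qquad
H^{(\nu)}=\sum_{|\mu-\mu'|=\nu}Q_\mu HQ_{\mu'}.
\end{equation}
Both assumptions hold. Here $Y(t)=Y=H^{(0)}$, and the sign projections commute with $Q$. The channel of \cite{zam4} has $D_A=D_B=\diag(0,1,2,3)$.

\section{Exact freezing and asymptotic decay}\label{dynamics}
The first lemma extends \cite[Lemma~1]{zam4} from Gaussian dephasing to every semigroup satisfying (A1).

\begin{lemma}\label{twotimes}
If $\cN(t_0)=\cN(t_1)$ with $t_0<t_1$, then $\cN(t)=\cN_\infty$ for all $t\geq t_0$.
\end{lemma}
\begin{proof}
Put $X=H(t_0)$. By monotonicity and \eqref{equality}, the analytic function $\tau\mapsto\Tr[\cT_\tau(X_+)\cT_\tau(X_-)]$ vanishes on $[0,t_1-t_0]$. It therefore vanishes for all $\tau\geq0$, and \eqref{equality} gives the claim.
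\end{proof}

The next lemma shows that the evolution transports the three sign subspaces. Let $\cV_a(t)$ be the real vector space of Hermitian matrices supported in the range of $\Pi_a(t)$.

\begin{lemma}\label{transport}
Assume (A2). For $t\geq0$ and $a\in\{+,-,0\}$,
\begin{equation}\label{transported}
\cT_t\cV_a(0)=\cV_a(t),\qquad \Tr[\Pi_a(t)E(t)]=0.
\end{equation}
Moreover, there is $g>0$, independent of $t$, such that every nonzero eigenvalue of $Y(t)$ has modulus at least $g$.
\end{lemma}
\begin{proof}
Let $\cR$ be positive and trace preserving with $\cR\sigma=\sigma$, and let $X$ be Hermitian with $\|\cR X\|_1=\|X\|_1$. Write $P_a$ and $P'_a$ for the sign projections of $X$ and $\cR X$. By \eqref{equality},
\[
\Tr[X_\pm\,\cR^*(I-P'_\pm)]=\Tr[(\cR X)_\pm(I-P'_\pm)]=0 .
\]
The adjoint $\cR^*$ is positive and unital, so $\cR^*(I-P'_\pm)$ is a positive contraction. It annihilates the range of $P_\pm$, which gives $\cR^*P'_\pm\geq P_\pm$. Pairing with $\sigma>0$ yields
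\begin{equation}\label{weights}
\Tr\sigma P'_\pm\geq\Tr\sigma P_\pm,
\quad\text{with equality only if }\cR^*P'_\pm=P_\pm .
\end{equation}

Apply this to $(\cR,X)=(\cT_t,Y)$ and to $(\cR_t,Y(t))$. The two inequalities are opposite, so both are equalities. Equality also holds for $(\cP,Y)$, because $\cP Y=Y$. Using unitality for $a=0$, we obtain
\begin{equation}\label{adjoint}
\cT_t^*\Pi_a(t)=\Pi_a,\qquad \cP^*\Pi_a=\Pi_a\qquad(a=+,-,0).
\end{equation}
Consequently $\Tr[\Pi_a(t)E(t)]=\Tr[\Pi_a(H-\cP H)]=0$.

If $0\leq X\in\cV_a(0)$, then $\Tr[(I-\Pi_a(t))\cT_tX]=\Tr[(I-\Pi_a)X]=0$, so $\cT_tX\in\cV_a(t)$. Such matrices span $\cV_a(0)$. Since $\cT_t$ is injective, $\rank\Pi_a(t)\geq\rank\Pi_a$ for each $a$. Both triples of ranks sum to $d$, so the ranks agree and $\cT_t\cV_a(0)=\cV_a(t)$.

Finally choose $c>0$ with $Y_++Y_-+\Pi_0\geq c\sigma$. Applying $\cT_t$ gives
\[
Y(t)_++Y(t)_-+\cT_t\Pi_0\geq c\sigma .
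\]
The third term belongs to $\cV_0(t)$. Compression by $\Pi_\pm(t)$ proves the last assertion with $g=c\lambda_{\min}(\sigma)$.
\end{proof}

For any Hermitian $Y$, with orthonormal eigenvectors $\ket i$, eigenvalues $\lambda_i$ and sign projections $\Pi_a$, and for any Hermitian $E$, put
\[
E_{aa'}=\Pi_aE\Pi_{a'},\qquad \Ed=\sum_aE_{aa},\qquad \Eo=E-\Ed,\qquad
G_\pm=E_{0\pm}Y_\pm^{-1}E_{\pm0}.
\]
The inverses are taken on the supports. Define
\begin{equation}\label{F}
F(Y,E)=\sum_{\lambda_i>0>\lambda_j}\frac{|\bra iE\ket j|^2}{\lambda_i-\lambda_j}
+\frac12\Tr(G_++G_-)+\frac12\|E_{00}-G_++G_-\|_1 .
\end{equation}
The three terms are nonnegative. The first vanishes exactly when $E_{+-}=0$, and the second exactly when $E_{0+}=E_{0-}=0$. In that case the third is $\|E_{00}\|_1/2$. Hence
\begin{equation}\label{Fzero}
F(Y,E)=0\iff E=E_{++}+E_{--}.
\end{equation}

\begin{lemma}\label{expansion}
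Suppose that the nonzero eigenvalues of $Y$ have moduli in $[g,g']$, with $g>0$, and that $\Tr E_{++}=\Tr E_{--}=0$. There are $\eta_0,c_0>0$, depending only on $d,g,g'$, such that $\|E\|\leq\eta_0$ implies
\[
\left|\frac{\|Y+E\|_1-\|Y\|_1}{2}-F(Y,E)\right|\leq c_0\|E\|\,F(Y,E).
\]
\end{lemma}
The proof is in Appendix~\ref{expansion-appendix}.

\begin{theorem}\label{main}
Assume (A1) and (A2), and let $\rho$ be any state. Its negativity freezes if and only if
\begin{equation}\label{criterion}
H=\Pi_+H\Pi_++\Pi_-H\Pi_- .
\end{equation}
More precisely, the following hold.
\begin{enumerate}
\item If \eqref{criterion} holds, put $K=(\Pi_+-\Pi_-)H$. Then, for all $t\geq0$,
\begin{equation}\label{exact}
\cN(t)=\cN_\infty+\Tr(\cT_tK)_- .
\end{equation}
The time $\tfr$ is the largest $t\geq0$ with $\rank H(t)<\rank Y$, or zero if there is no such time. Negativity is strictly decreasing on $[0,\tfr]$, and it is time-invariant exactly when $K\geq0$.
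\item If \eqref{criterion} fails, negativity is strictly decreasing on $[0,\infty)$, and, as $t\to\infty$,
\begin{equation}\label{tail}
\cN(t)-\cN_\infty=\bigl(1+O(\|E(t)\|)\bigr)\,F\bigl(Y(t),E(t)\bigr).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\cV(t)=\cV_+(t)\oplus\cV_-(t)$, so that \eqref{criterion} reads $H\in\cV(0)$. The invertible map $\cT_t$ sends $\cV(0)$ onto $\cV(t)$ by Lemma~\ref{transport}, and $Y(t)\in\cV(t)$. With \eqref{Fzero}, this gives for each $t$
\[
H\in\cV(0)\iff E(t)\in\cV(t)\iff F(Y(t),E(t))=0 .
\]
By Lemma~\ref{transport} and $E(t)\to0$, Lemma~\ref{expansion} applies at all large times with the same constants; one may take $g'=\|Y\|_1$. Together with \eqref{limit}, it proves \eqref{tail} whether or not \eqref{criterion} holds. Thus the excess is zero at all large times if \eqref{criterion} holds, and positive at all large times otherwise. This proves the criterion. Both statements of strict decrease follow from Lemma~\ref{twotimes}.

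Now assume \eqref{criterion}. The matrices $\cT_t(\Pi_\pm H\Pi_\pm)\in\cV_\pm(t)$ have orthogonal supports. Their sum is $H(t)$ and their difference is $K(t)=\cT_tK$. Hence $H(t)$ and $K(t)$ have the same trace norm and the same rank, which is at most $n=\rank Y$. By \eqref{transported}, $\Tr K(t)=\Tr K=\|Y\|_1$. Therefore $\|H(t)\|_1=\|Y\|_1+2\Tr K(t)_-$, which is \eqref{exact}. In particular, $K(t)\geq0$ exactly for $t\geq\tfr$.

If $\tfr>0$, then $\rank K(\tfr)<n$. Otherwise $K(t)$ would have $n$ positive eigenvalues slightly before $\tfr$, and the rank bound would make it positive semidefinite there.

It remains to exclude later rank drops. For $t\geq\tfr$, positivity shows that $\cT_\tau$ sends the Hermitian matrices supported in the range of $K(t)$ into those supported in the range of $K(t+\tau)$. By injectivity, $\rank K(t)$ is nondecreasing on $[\tfr,\infty)$. If it were below $n$ at some $t_1>\tfr$, all $n\times n$ minors would vanish on $[\tfr,t_1]$, and hence at all times by analyticity. This is impossible, since $\rank H(t)\geq n$ once $\|E(t)\|<g$.
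\end{proof}

The condition \eqref{criterion} involves the noise only through $\cP$. Two semigroups satisfying (A1) and (A2) with the same projection therefore freeze the same states, whatever their decay rates. For Gaussian dephasing the decay law reduces to a single power of $q$.

\begin{corollary}\label{power}
For the evolution \eqref{modes}, suppose that \eqref{criterion} fails. With $\min\emptyset=\infty$, put
\[
\nu_1=\min\{\nu:H^{(\nu)}_{\mathrm o}\neq0\},\qquad
\nu_0=\min\{\nu:H^{(\nu)}_{00}\neq0\},\qquad
\alpha=\min\{2\nu_1^2,\nu_0^2\}.
\]
Then, as $q\to0$,
\[
\cN(t)-\cN_\infty\sim c\,q^\alpha,\qquad
c=F\Bigl(Y,\;H^{(\sqrt{\alpha/2})}_{\mathrm o}+H^{(\sqrt\alpha)}_{00}\Bigr)>0,
\]
where $H^{(\nu)}=0$ if $\nu$ is not a difference of eigenvalues of $Q$.
\end{corollary}
\begin{proof}
Since $H^{(0)}=Y$ and \eqref{criterion} fails, $0<\alpha<\infty$. The function $F(Y,E)$ is continuous and depends only on $\Eo$ and $E_{00}$. It is multiplied by $\varepsilon^2$ when these are multiplied by $\varepsilon$ and $\varepsilon^2$, respectively. By \eqref{modes}, $q^{-\alpha/2}\Eo(t)$ and $q^{-\alpha}E_{00}(t)$ converge to the two summands in the formula for $c$. At least one is nonzero, so $c>0$ by \eqref{Fzero}. Now use \eqref{tail}.
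\end{proof}

\section{Complete classification of the four-level family}\label{family}
The states introduced in \cite{zam4} are
\[
\rho_{m,w}=m\pr\Phi+\frac{1-m}{4(w^2+2)}\sum_{j=0}^3\pr{\chi_j},
\qquad 0\leq m\leq1,\quad w\geq0,
\]
where $\ket\Phi=\frac12(\ket{01}+\ket{12}+\ket{23}+\ket{30})$ and, without normalization,
\begin{align*}
\ket{\chi_0}&=w\ket{00}+\ket{13}+\ket{21},&
\ket{\chi_1}&=w\ket{11}+\ket{20}+\ket{32},\\
\ket{\chi_2}&=w\ket{22}+\ket{03}+\ket{31},&
\ket{\chi_3}&=w\ket{33}+\ket{02}+\ket{10}.
\end{align*}
Take $D_A=D_B=\diag(0,1,2,3)$. Dephasing followed by partial transposition sends $\ket{ij}\bra{k\ell}$ to $q^{(i+j-k-\ell)^2}\ket{i\ell}\bra{kj}$. For $m<1$ put
\[
b=\frac{1-m}{4(w^2+2)},\qquad r=\frac{m(w^2+2)}{1-m},\qquad s=\sqrt{r^2+8w^2}.
\]
The invariant subspaces used in \cite{zam4} persist for every $w$ and give
\begin{equation}\label{blocks}
H(t)\cong b\,\bigl([1-r]\oplus M_1^{\oplus2}\oplus M_2\oplus M_3\oplus C\bigr).
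\end{equation}
Here $M_1=M(q,q^9)$, $M_2=M(q,q)$, $M_3=M(q^9,q^{25})$, and
\[
M(x,z)=\begin{pmatrix}w^2&x&rq^4\\x&r&wz\\rq^4&wz&1\end{pmatrix},\qquad
C=\begin{pmatrix}1&q^{16}v^T\\q^{16}v&T\end{pmatrix},
\]
\[
T=\begin{pmatrix}1+r&\sqrt2w\\\sqrt2w&1\end{pmatrix},\qquad
v=\begin{pmatrix}\sqrt2w\\r\end{pmatrix}.
\]
The ordered bases are $(00,12,31)$ and $(33,01,20)$ for $M_1$, $(11,23,02)$ for $M_2$, and $(22,30,13)$ for $M_3$. The scalar block acts on $\ket{10}-\ket{32}$, and $C$ acts on $\ket{03}$, $(\ket{10}+\ket{32})/\sqrt2$, $\ket{21}$. The determinants of $M_1,M_2,M_3,C$ are
\begin{align}
p_1&=rw^2-q^2-r^3q^8+2rwq^{14}-w^4q^{18},\notag\\
p_2&=rw^2-(1+w^4)q^2+2rwq^6-r^3q^8,\notag\\
p_3&=rw^2-r^3q^8-q^{18}+2rwq^{38}-w^4q^{50},\notag\\
p_4&=1+r-2w^2-(r^3+r^2-4rw^2+2w^2)q^{32}.\label{dets}
\end{align}
Write $[x]_+=\max\{x,0\}$ and define
\[
m_{\mathrm c}(w)=\frac{2w^2-1}{3w^2+1},\qquad m_*(w)=\frac{w}{w^2+w+2}.
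\]

\begin{theorem}\label{diagram}
The negativity of $\rho_{m,w}$ freezes exactly in the following two cases.
\begin{enumerate}
\item $w>0$ and $[m_{\mathrm c}(w)]_+<m<1$. The plateau is $\dfrac{[m(w^2+3)-1]_+}{4(w^2+2)}$.
\item $w\geq1$ and $m=m_*(w)$. The plateau is $\dfrac{w-1}{2(w^2+w+2)}$.
\end{enumerate}
In both cases, except at $(m,w)=(1/4,1)$, one has $\tfr>0$, and $\qfr=e^{-\kappa\tfr}$ is the smallest positive zero of $p_1p_2p_3p_4$. For $w=1$ and $1/4<m<1$, it is the smallest positive zero of $p_1$ alone.

For all remaining parameters, negativity is strictly decreasing and $\cN(t)-\cN_\infty\sim cq^\alpha$, where
\begin{center}
\begin{tabular}{@{}lll@{}}\toprule
Parameters&$\alpha$&$c$\\\midrule
$0<m\leq m_{\mathrm c}(w)$, $m\neq m_*(w)$&$32$&$b(s+r)(s-3r)^2/[4s(s-r)]$\\
$m=1$&$4$&$1$\\
$w=0$, $0<m<1$&$2$&$3b/r$\\
$m=0$, $w>0$&$2$&$b(w^2+3/w^2)$\\
$m=w=0$&$1$&$3/8$\\\bottomrule
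\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
For $m<1$, the matrix $Y$ is \eqref{blocks} at $q=0$. The eigenvalues of $T$ are $\lambda_\pm=1+(r\pm s)/2$, so
\begin{equation}\label{familylimit}
\cN_\infty=b\bigl([r-1]_++[-\lambda_-]_+\bigr).
\end{equation}
Suppose first that $r,w>0$. Each $M_j$ has a positive definite limit, and the scalar block is constant. Only $C$ can violate \eqref{criterion}. If $\lambda_->0$, the limit of $C$ is positive definite too, and \eqref{criterion} holds. Since $\det T=1+r-2w^2$, this happens exactly when $m>m_{\mathrm c}(w)$. Equation \eqref{familylimit} gives the first plateau.

If $\lambda_-\leq0$, let $u$ be the corresponding real unit eigenvector of $T$. The vector $(0,u)$ spans the nonpositive subspace of the limit of $C$, and its only coupling to the positive subspace is $q^{16}v^Tu$. Thus \eqref{criterion} is equivalent to $v^Tu=0$. Using $|v|^2=(s^2+3r^2)/4$ and $v^TTv=|v|^2+6rw^2$, we find
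\begin{equation}\label{coupling}
(v^Tu)^2=\frac{\lambda_+|v|^2-v^TTv}{s}=\frac{(s+r)(s-3r)^2}{8s}.
\end{equation}
This vanishes exactly when $r=w$, that is, when $m=m_*(w)$. There $\lambda_-=1-w$, so $\lambda_-\leq0$ means $w\geq1$. Also $b=1/[4(w^2+w+2)]$, and \eqref{familylimit} gives the second plateau $2b(w-1)$. If $r\neq w$, Corollary~\ref{power} gives $\alpha=32$ and $c=b(v^Tu)^2/(1-\lambda_-)$, both for $\lambda_-<0$ and for $\lambda_-=0$. This is the first row of the table.

On the edges $rw=0$, the limits $\diag(w^2,r,1)$ of the $M_j$ are singular and \eqref{criterion} fails. If exactly one of $r,w$ is zero, then $E_{00}=0$, and the entries of order $q$ couple the kernel only to the positive subspace. Hence $\alpha=2$ and $c$ is the coefficient of $q^2$ in $\Tr G_+$. For $w=0$, each of $M_1,M_1,M_2$ contributes $b/r$. For $r=0$, each contributes $b/w^2$, and $M_2$ contributes a further $bw^2$. If $r=w=0$, then $b=1/8$, and each of these three blocks contributes $bq$ to $\|E_{00}\|_1/2$. At $m=1$, the six coherences of $\pr\Phi$ give $\cN(t)=1/4+q^4+q^{16}/4$, as in \cite{zam4}.

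In the two freezing cases, $K\geq0$ requires $M_1\geq0$ at $q=1$. Its $2\times2$ principal minors give $w^2\leq r\leq w$ and $rw^2\geq1$, forcing $r=w=1$. This is the point $(1/4,1)$. At every other freezing point, $\tfr>0$ and all four determinants are nonzero at $q=0$. The rank drops in Theorem~\ref{main} are then exactly the zeros of their product in $(0,1]$. The reduction to $p_1$ at $w=1$ is proved in Appendix~\ref{onset-appendix}.
\end{proof}

Setting $w=1$ recovers the classification in \cite[Theorem~1]{zam4}. Two behaviours occur only away from that slice. For $0<w<1$ and $[m_{\mathrm c}(w)]_+<m\leq1/(w^2+3)$, an initially positive negativity vanishes at a finite time. For $w>1$ one has $0<m_*(w)<m_{\mathrm c}(w)$, so the second case is an isolated curve with asymptotic decay on both sides. For example, at $w=2$ the freezing weights are
\[
m=\tfrac14\qquad\text{and}\qquad\tfrac7{13}<m<1,
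\]
and the plateau at the isolated weight is $1/16$.

\section{Generic states and minimal dimension}\label{generic}
Positive plateaus occupy an open part of the preceding parameter plane. Among all states they are exceptional. The next theorem does not require (A2).

\begin{theorem}\label{null}
Assume (A1), and suppose that $\mathcal L$ has an eigenvalue with negative real part. The states with a positive plateau form a set of Lebesgue measure zero. For almost every state, negativity is strictly decreasing for as long as it is positive.
\end{theorem}
\begin{proof}
Some nonzero Hermitian matrix decays to zero under $\cT_t$. We can therefore fix $\tau>0$ such that $\cT_\tau$ is not a trace-norm isometry of the Hermitian matrices. On the Grassmannian of rank-$k$ projections, $1\leq k<d$, consider
\[
f_k(P)=\Tr[\cT_\tau(P)\,\cT_\tau(I-P)].
\]
Suppose that $f_k$ vanishes identically. For orthogonal unit vectors $x,y$ there is a rank-$k$ projection with $\pr x\leq P$ and $\pr y\leq I-P$. The images of $\pr x$ and $\pr y$ then have orthogonal supports. By the spectral theorem $\cT_\tau$ is an isometry, a contradiction. Since $f_k$ is real analytic and the Grassmannian is connected, its zero set has invariant measure zero.

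Let $\mathcal Z$ be the set of indefinite Hermitian $X$ with $\|\cT_\tau X\|_1=\|X\|_1$. If $X\in\mathcal Z$ is invertible, with negative projection $P$ of rank $k$, then $X_-\geq cP$ and $X_+\geq c(I-P)$ for some $c>0$. Equation \eqref{equality} gives $f_k(P)=0$. Lebesgue measure is invariant under unitary conjugation and the singular matrices form a null set, so $\mathcal Z$ is null. Because $\mathcal Z$ is invariant under positive scaling, its intersection with the trace-one hyperplane is null in that hyperplane.

A state with a positive plateau has $H(n)\in\mathcal Z$ for some integer $n\geq0$. Each map $\rho\mapsto H(n)$ is an affine bijection of the hyperplane, so these states lie in a countable union of null sets. Lemma~\ref{twotimes} gives the last assertion.
\end{proof}

Pure states, which are sampled for instance in \cite{ali23}, are themselves a null set. For dephasing, the criterion extends the conclusion to every rank.

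\begin{proposition}\label{ranks}
Consider shared Gaussian dephasing with $2\leq d_A\leq d_B$, and suppose that $D_B$ has simple spectrum. For each $k\geq1$ and almost every $Z\in\mathbb C^{d\times k}$, the state $ZZ^*/\Tr ZZ^*$ has no positive plateau.
\end{proposition}
\begin{proof}
By Theorem~\ref{main}, a positive plateau makes $\Pi_-$ a projection, different from $0$ and $I$, that commutes with both $H$ and $Q$. It suffices to show that the linear system
\begin{equation}\label{commutant}
[X,(ZZ^*)^{\PT}]=[X,Q]=0
\end{equation}
has only scalar solutions for almost every $Z$. This holds whenever some minor of order $d^2-1$ of the system is nonzero. The minors are polynomials in the real and imaginary parts of $Z$, so one example is enough.

Let $(e_i)$ be an orthonormal eigenbasis of $D_A$. Choose an orthonormal basis $(f_j)$ in which every off-diagonal entry of $D_B^T$ is nonzero and $f_1$ is cyclic for $D_B^T$; a generic basis has both properties. Take distinct primes $c_1,\dots,c_{d_A}$, and let the only nonzero column of $Z$ be $\sum_ic_i\,e_i\otimes\overline{f_i}$. The nonzero eigenvalues of $(ZZ^*)^{\PT}$ are $c_i^2$ and $\pm c_ic_j$ for $i<j$. They are simple, with eigenvectors $e_i\otimes f_i$ and $e_i\otimes f_j\pm e_j\otimes f_i$.

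The solutions of \eqref{commutant} are closed under adjoints, so let $X$ be a Hermitian solution. Each listed vector is an eigenvector of $X$. The matrix elements of $Q$ between $e_i\otimes f_j\pm e_j\otimes f_i$ and each of $e_i\otimes f_i$, $e_j\otimes f_j$ have modulus $|\bra{f_i}D_B^T\ket{f_j}|\neq0$. Hence all these vectors lie in one eigenspace of $X$. That eigenspace is $Q$-invariant and contains every $e_i\otimes f_1$. By cyclicity it is the whole space.
\end{proof}

\begin{proposition}\label{minimal}
Under (A1), every positive plateau of two qubits has $\tfr=0$. In $2\otimes3$, shared Gaussian dephasing admits positive plateaus with $\tfr>0$.
\end{proposition}
\begin{proof}
The partial transpose of a two-qubit state has at most one negative eigenvalue \cite{stv}. If $\cN_\infty>0$, then $-\cN(t)$ is a simple eigenvalue of $H(t)$ for every $t\geq0$. It is therefore analytic, and constancy at late times implies constancy at all times.

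For the second assertion we modify the example of \cite{ali23}. Take $D_A=\diag(0,2)$, $D_B=\diag(0,1,2)$ and
\[
\rho_\varepsilon=\frac{\pr\psi+\pr\phi+\varepsilon\pr{11}}{4+\varepsilon},\qquad
\ket\psi=\ket{02}+\ket{10},\qquad \ket\phi=\ket{01}+\ket{12}.
\]
On the index sets $(01,10)$, $(00,12)$ and $(02,11)$,
\[
(4+\varepsilon)H(t)\cong I_2\oplus\begin{pmatrix}0&1\\1&1\end{pmatrix}
\oplus\begin{pmatrix}1&q^9\\q^9&\varepsilon\end{pmatrix}.
\]
For $0<\varepsilon<1$, the plateau $(\sqrt5-1)/(8+2\varepsilon)$ starts at $\tfr=-\log\varepsilon/(18\kappa)>0$.
\end{proof}

At $\varepsilon=0$ this is the equal-weight state of \cite{ali23}, whose decay was recognized as asymptotic in \cite{zam4}. It violates \eqref{criterion} because $\ket{11}$ lies in the kernel of $Y$ but not of $H$. Corollary~\ref{power} gives the leading excess $q^{18}/4$.

\section{Comparison with known sudden-death and dephasing models}\label{comparison}
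When $\cN_\infty=0$ we have $\Pi_-=0$. Under (A1) and (A2), Theorem~\ref{main} then reads
\begin{equation}\label{death}
\mathcal E_t(\rho)\text{ is PPT at some finite time}\iff\ker Y\subseteq\ker H .
\end{equation}
For these semigroups, and for negativity, this decides the boundary case in which the geometric picture of \cite{terra} allows either behaviour.

The correlated local semigroup of \cite{zam3} is a mixture of product unitaries, so it satisfies both assumptions. For the two-qutrit family studied there, the only time-dependent block of the partial transpose tends to $(p/3)I_3$, where $p$ is the weight of the maximally entangled component. Condition \eqref{criterion} therefore holds exactly for $p>0$, in agreement with the explicit negativity in that paper. The global dephasing maps of \cite{zam3,zam4} create negativity, so they violate (A1) and are not covered.

The criterion also holds for shared phase noise with memory. Suppose that the phase at time $t$ has characteristic function $\varphi_t$, so that
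\[
H(t)=\sum_{\mu,\mu'}\varphi_t(\mu'-\mu)\,Q_\mu HQ_{\mu'} .
\]
Assume that the coefficients with $\mu\neq\mu'$ tend to zero, and that there are arbitrarily late times at which none of them vanishes. Lemma~\ref{expansion} applies with the fixed matrix $Y=H^{(0)}$. At late times, therefore, $\cN(t)=\cN_\infty$ exactly when $H(t)\in\cV_+(0)\oplus\cV_-(0)$. The sign projections commute with every $Q_\mu$, so this membership follows from \eqref{criterion}, and it implies \eqref{criterion} whenever no coefficient vanishes. Thus negativity is eventually constant exactly when \eqref{criterion} holds, although it need not be monotone.

Assumption (A2) cannot be omitted from Theorem~\ref{main}, as the familiar sudden death under spontaneous emission shows \cite{yu}. Let two qubits decay independently with survival probability $q$, starting from $\cos\vartheta\ket{00}+\sin\vartheta\ket{11}$ with $0<\vartheta<\pi/2$. The partial-transpose block on $(01,10)$ gives
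\[
\cN(t)=q\sin\vartheta\,[\cos\vartheta-(1-q)\sin\vartheta]_+ .
\]
Here $Y=\pr{00}$, so \eqref{criterion} always fails, yet negativity vanishes at a finite time for $\vartheta>\pi/4$.

\section{Conclusions}
For noise satisfying (A1) and (A2), finite-time freezing of negativity is equivalent to the identity $H=\Pi_+H\Pi_++\Pi_-H\Pi_-$, for every state and in every finite dimension. When the identity holds, a rank drop locates the onset. When it fails, the blocks that violate it determine the leading excess. Under Gaussian dephasing this excess is $cq^\alpha$ with explicit $c$ and $\alpha$; the exponent $32=2\cdot4^2$ found in \cite{zam4} comes from a coupling of frequency four.

The criterion completes the freezing diagram of the four-level family and reveals its isolated curve. Positive plateaus have measure zero under dissipative noise satisfying (A1), so a positive limit and a flat graph are not evidence of exact freezing. A criterion without (A2), and analogues for other entanglement measures, remain open.

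\paragraph{Mathematical coverage.}
All results are proved analytically in the text and appendices. No numerical or symbolic program was used, and there are no associated data.

\appendix
\section{Trace-norm expansion with relative error}\label{expansion-appendix}
We prove Lemma~\ref{expansion}. Blocks refer to the three sign projections of $Y$, and all implicit constants depend only on $d,g,g'$. Put $\eta=\|E\|$, $\delta=\|\Eo\|\leq2\eta$ and $Y'=Y+\Ed$.

If $\eta\leq g/4$, eigenvalues of $Y'$ in different blocks differ by at least $g/2$. For each block off-diagonal Hermitian $X$, the equation $[Y',W]=X$ then has a unique block off-diagonal solution. It is anti-Hermitian and satisfies $\|W\|_2\leq2\|X\|_2/g$, as one sees in an eigenbasis of $Y'$.

Solve $[Y',W]=\Eo$. Then $W=O(\delta)$, and the commutator series gives
\[
e^W(Y'+\Eo)e^{-W}=Y'+\tfrac12[W,\Eo]+O(\delta^3).
\]
Next solve $[Y',W']=\frac12[W,\Eo]_{\mathrm o}$, so that $W'=O(\delta^2)$. Conjugation by $e^{W'}$ changes the last matrix to $Y'+\frac12[W,\Eo]_{\mathrm d}+O(\delta^3)$.

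Let $W_0$ be the block off-diagonal solution of $[Y,W_0]=\Eo$. Since $[Y',W-W_0]=-[\Ed,W_0]$, we have $W-W_0=O(\eta\delta)$. Thus $Y+E$ is unitarily equivalent to
\begin{equation}\label{normalform}
Y+\Ed+R+O(\eta\delta^2),\qquad R=\tfrac12[W_0,\Eo]_{\mathrm d}.
\end{equation}
For eigenvectors $i,k$ of $Y$ in the same block,
\[
\bra iR\ket k=\frac12\sum_j\bra iE\ket j\bra jE\ket k
\left(\frac1{\lambda_i-\lambda_j}+\frac1{\lambda_k-\lambda_j}\right),
\]
where $j$ runs over the other two blocks. If $\Sigma$ denotes the first sum in \eqref{F}, this gives
\[
\Tr R_{++}=\Sigma+\Tr G_+,\qquad
\Tr R_{--}=-\Sigma-\Tr G_-,\qquad
R_{00}=-G_++G_- .
\]
For small $\eta$, the $+$ block of $Y+\Ed+R$ is positive definite and the $-$ block is negative definite. Since $\Tr E_{++}=\Tr E_{--}=0$,
\begin{align*}
\|Y+\Ed+R\|_1&=\|Y\|_1+\Tr R_{++}-\Tr R_{--}+\|E_{00}+R_{00}\|_1\\
&=\|Y\|_1+2F(Y,E).
\end{align*}
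By \eqref{normalform} and the triangle inequality, this differs from $\|Y+E\|_1$ by $O(\eta\delta^2)$. The first two terms of \eqref{F} give
\[
F(Y,E)\geq\frac{\|E_{+-}\|_2^2+\|E_{0+}\|_2^2+\|E_{0-}\|_2^2}{2g'}
=\frac{\|\Eo\|_2^2}{4g'}\geq\frac{\delta^2}{4g'}.
\]
The error is therefore $O(\eta F(Y,E))$, which proves the lemma.

\section{The onset polynomial at equal amplitudes}\label{onset-appendix}
At $m=0.27$ and $m=0.99$, the enclosures in \cite{zam4} locate the onset through a sign change of $\det M_1$. We show that this block decides the onset for all $1/4<m<1$.

Let $w=1$ and $r>1$. The matrix $M_1$ is positive definite at $q=0$ and is not positive semidefinite at $q=1$. The smallest positive zero $q_1$ of $p_1$ therefore lies in $(0,1)$. Fix $0<q<q_1$. Then $M_1>0$, and in particular $rq^4<1$. It suffices to prove that $p_2,p_3,p_4$ are positive. From \eqref{dets},
\begin{align*}
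p_2&=(1-rq^4)(r+r^2q^4-2q^2),\\
p_4&=(r-1)\bigl[1-(r^2+2r-2)q^{32}\bigr],\\
p_3-p_1&=2q^{14}(1-q^{24})(r_0-r),\qquad r_0=\frac{1+q^{24}}{2q^{12}}>1 .
\end{align*}
The inequality $r+r^2q^4>1+q^4\geq2q^2$ gives $p_2>0$. Since $r^4-(r^2+2r-2)=(r-1)(r^3+r^2-2)>0$ and $r^4q^{32}<1$, we also have $p_4>0$. It remains to show that $r<r_0$.

For fixed $q$, the matrix $M_1$ is affine in $r$. At $r=1$ it is the positive semidefinite Gaussian kernel $(q^{(n_i-n_j)^2})$ with $(n_1,n_2,n_3)=(0,-1,2)$. If $r\geq r_0$, convexity would make $M_1$ positive definite at $r_0$. We exclude this by computing its determinant. With $x=q^8$,
\[
p_1\big|_{r=r_0}=(1-x)x^{9/4}\bigl(h(x)-1\bigr),\qquad
h(x)=\frac{(1+x^3)(1+2x+x^3)(x^2+x-1)}{8x^{23/4}} .
\]
For $x\leq(\sqrt5-1)/2$ we have $h(x)\leq0$. On $((\sqrt5-1)/2,1]$ put $\partial=x\,d/dx$. Both $\log h$ and $\partial\log h$ vanish at $x=1$, and
\[
\partial^2\log h=\frac{9x^3}{(1+x^3)^2}+\frac{2x+9x^3+8x^4}{(1+2x+x^3)^2}
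-\frac{x+4x^2-x^3}{(x^2+x-1)^2}\leq\frac94+\frac32-4<0 .
\]
The first bound is the arithmetic--geometric mean inequality. The second follows from
\[
\tfrac32(1+2x+x^3)^2\geq6x+6x^2+3x^3+6x^4\geq2x+9x^3+8x^4,
\]
and the third from $x+4x^2-x^3\geq4x^2$ and $0<x^2+x-1\leq x$. Hence $\log h$ is concave in $\log x$, with maximum zero at $x=1$. It follows that $p_1|_{r=r_0}\leq0$. Thus $r<r_0$ and $p_3>p_1>0$, which proves $\qfr=q_1$.

\end{document}
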